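# Locally Dissipative Large-Eddy Simulations of Fluid and Magnetohydrodynamic Turbulence Using Renormalized Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Fourier-space large-eddy simulation (LES) of fluid and magnetohydrodynamic turbulence that obeys a local energy balance uniformly in the Reynolds number. It uses the renormalized parameters of Verma and Kumar on all modes except those in the outermost $M$ shells below the cutoff $k_C$, where an exponential cusp is added. We prove that a cusp can enforce the local energy inequality for all initial fields if and only if $M/\ln k_C\to\infty$. In particular, the original scheme and the usual spectral eddy viscosities do not enforce it. At fixed molecular diffusivities, subsequences of the new LES converge to suitable weak solutions. In the ideal limit, every strong limit is locally dissipative. All results are analytical.

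---

Turbulent flows contain more scales than a direct numerical simulation (DNS) can usually afford. An LES keeps the modes below a cutoff $k_C$ and lets a subgrid model absorb the energy that cascades past it. The model should absorb the right amount of energy. It should also act locally, since a model that takes energy from one place and delivers it to another creates eddies that the flow does not have.

The renormalization group (RG) addresses the first requirement. It gives the viscosity [1,2]

$$\nu_r=K^{1/2}\nu^*\,\Pi^{1/3}k_C^{-4/3},\tag{1}$$

where $\Pi$ is the energy flux, $K\approx1.6$ and $\nu^*\approx0.38$. Verma and Kumar [3] used Eq. (1) and its magnetohydrodynamic (MHD) counterpart on a $64^3$ grid. They found agreement with $128^3$ DNS, except for the evolution of magnetic energy. Vashishtha *et al.* [4] refined the fluid scheme and compared it with $512^3$ DNS. The support for both schemes is numerical.

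Kraichnan [5], Chollet and Lesieur [6], and Zhou and Vahala [7] found that the eddy viscosity rises to a cusp near the cutoff. We write such viscosities as

$$\nu_t(\mathbf k|k_C)=\nu_r f(\mathbf k).\tag{2}$$

The shape $f$ is bounded in the usual eddy-damped quasinormal Markovian (EDQNM) model, and $f=1$ in Refs. [3,4].

The second requirement is the local energy inequality. It defines suitable weak solutions of the Navier–Stokes equation [8] and locally dissipative solutions of the Euler equation [9]. Guermond and Prudhomme [10] proposed convergence to suitable solutions as the mathematical definition of LES. Local energy estimates are available for finite elements [11,12].

For Fourier methods, the closest theorems hold at a fixed positive viscosity. Guermond and Prudhomme [13] add hyperviscosity to all modes above $k_C^\theta$, with $\theta<1$. Berselli and Spirito [14] add a Voigt term to every mode. The unmodified Galerkin method is discussed in Ref. [15]. Sharp truncation is known to produce oscillations far from their source [16], and spectral viscosity [17], smooth filters [18] and purging [19] are used to control such artifacts.

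In this paper we determine how wide a cusp must be to make the LES local. Our scheme alters a vanishing fraction of the modes, and its error bound does not involve the molecular viscosity, which may be zero. To our knowledge, neither this bound nor the matching lower bound has been obtained before. We treat fluid turbulence first and then MHD.

We work in a $2\pi$-periodic box. Angular brackets denote the volume average, and $\|u\|^2=\langle|u|^2\rangle$. The 2/3 rule retains the cube $|k|_\infty\le N$, and we set $k_C=N$. Let $P$ project on these modes and let $Q=1-P$. The LES is

$$\partial_tu+PF=\nu_0\Delta u-\nu_rAu,\qquad F=u\cdot\nabla u+\nabla p,\qquad \nabla\cdot u=0.\tag{3}$$

Here $u=Pu$, the pressure $p$ makes $F$ solenoidal, and $\nu_0\ge0$. The operator $A$ multiplies mode $k$ by $a(k)=|k|^2f(k)$, where $f\ge1$ is even.

Following Ref. [3], we identify $\Pi$ with the dissipation rate of the model, $\nu_r\langle u\cdot Au\rangle$. With $\alpha=K^{1/2}\nu^*$, Eq. (1) then gives

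$$\nu_r=\alpha N^{-2}G,\qquad \Pi=N^{-2}G^3,\qquad G^2=\alpha\langle u\cdot Au\rangle.\tag{4}$$

The scheme of Ref. [3] has $f=1$ and $\nu_0=0$. Its different convention for $k_C$ only changes $\alpha$. Below, $c$ and $C$ denote positive constants that depend only on $\alpha$ unless stated otherwise.

The energy $E=\|u\|^2/2$ satisfies

$$E(T)+\int_0^T\big(\Pi+\nu_0\|\nabla u\|^2\big)\,dt=E(0),\tag{5}$$

so solutions exist for all time. Put $e=|u|^2/2$ and $J=(e+p)u$. Multiplying Eq. (3) by $u$ gives

$$\partial_te+\nabla\cdot J-(\nu_0+\nu_r)\Delta e+\nu_0|\nabla u|^2=s,\qquad s=u\cdot QF-\nu_r(u\cdot Au+\Delta e).\tag{6}$$

The mean of $s$ is $-\Pi$. Without truncation and with $f=1$, we would have $s=-\nu_r|\nabla u|^2\le0$ at every point.

Truncation destroys this sign. Take $f=1$ and $u=(0,\cos x_1,d\cos N(x_1+x_2))$. No physical flux crosses the planes $x_1=\text{const}$. Yet the average of $u\cdot QF$ over such a plane is $-\tfrac14Nd^2\sin x_1$. For the Kolmogorov amplitude $d=N^{-1/3}$, energy passes between the two halves of the box at a rate of order $N^{1/3}$, while $\Pi$ is of order one.

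To measure this effect, call $\phi$ a *window of degree $q$* if $0\le\phi\le1$ and its Fourier modes lie in $|k|_\infty\le q$. Such a window resolves lengths of order $1/q$. Define

$$\delta_N(q)=\sup\frac1{E(0)}\int_0^T\langle\phi s\rangle\,dt.\tag{7}$$

The supremum is over these windows, all nonzero initial fields, all $T>0$ and all $\nu_0\ge0$. Thus $\delta_N(q)$ is the largest fraction of the initial energy that the scheme can create inside a window.

For an integer $1\le M\le N/4$ we propose the shape

$$f(k)=\exp\big[\omega\max(0,\,|k|_\infty-N+M)\big],\qquad \omega=\frac{4\ln N}{M}.\tag{8}$$

It equals one except on a fraction at most $3M/N$ of the modes, and it reaches $N^4$ at the cutoff. It requires no additional Fourier transforms. Define the local subgrid dissipation by

$$\varepsilon=\nu_r|\nabla f^{1/2}u|^2,$$

where $f^{1/2}$ acts as a Fourier multiplier. Then $\varepsilon\ge0$ and $\langle\varepsilon\rangle=\Pi$.

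**Theorem 1.** *Let $f$ be given by Eq. (8) and let $1\le q\le1/\omega$. For every resolved field $u$ and every real $\phi$ with modes in $|k|_\infty\le q$,*

$$|\langle\phi\,(s+\varepsilon)\rangle|\le C\left[\Big(\frac{q\ln N}{M}\Big)^2+N^{-1/2}\right]\Pi\,\max|\phi|.\tag{9}$$

*Consequently $\delta_N(q)\le C[(q\ln N/M)^2+N^{-1/2}]$.*

*Proof.* Normalize $\max|\phi|=1$. Note that $q\le M\le N/4$ and $\omega\ge1/N$.

We begin with the truncation term. Let $W$ be the part of $u$ with $|k|_\infty>N-q$. Since $\phi(u-W)$ has only retained modes,

$$|\langle\phi u\cdot QF\rangle|=|\langle\phi W\cdot QF\rangle|\le\|W\|\,\|QF\|.$$

On the modes of $W$ we have $f\ge N^4\exp(-\omega q)\ge cN^4$. Hence $\|W\|\le CN^{-3}G$.

A uniform flow does not contribute to $QF$, so we may take $\langle u\rangle=0$ in estimating it. The Cauchy–Schwarz inequality gives

$$\max|u|\le\Big(\sum_{0<|k|_\infty\le N}|k|^{-2}\Big)^{1/2}\|\nabla u\|\le CN^{1/2}G.$$

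Since $F$ is an orthogonal projection of $u\cdot\nabla u$, we have $\|QF\|\le CN^{1/2}G^2$. The truncation term is therefore at most $CN^{-5/2}G^3=CN^{-1/2}\Pi$.

The rest of $\langle\phi(s+\varepsilon)\rangle$ is $-\nu_rI$, where

$$I=\big\langle\phi\,(u\cdot Au+\Delta e-|\nabla f^{1/2}u|^2)\big\rangle.$$

Put $\xi(k)=f(k)^{1/2}k$, so that $|\xi(k)|^2=a(k)$. Expanding in Fourier modes and symmetrizing gives

$$I=\frac12\sum_{k,k'}\hat\phi(k-k')\,\hat u(k)^*\!\cdot\hat u(k')\Big[|\xi(k)-\xi(k')|^2-|k-k'|^2\Big].\tag{10}$$

This is a version of the localization formula used for Schrödinger operators [20].

Divide the lattice into cubic blocks of $q^3$ points, keeping only the retained modes. Let $u_B$ be the part of $u$ in block $B$. Only equal or adjacent blocks $B,B'$ are coupled in Eq. (10), so each block has at most 27 partners. If $f=1$ on $B\cup B'$, the bracket vanishes there.

Otherwise every point of $B\cup B'$ has $|k|\ge N-M-2q\ge N/4$. Moreover, $\ln f$ varies on $B\cup B'$ by at most $2\omega q\le2$. Fix $k_0\in B\cup B'$. Throughout this set, $|\xi(k)|$ is comparable with $|\xi(k_0)|$, and

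$$|\xi(k)-\xi(k_0)|+|k-k_0|\le C\Big(\omega q+\frac qN\Big)|\xi(k_0)|\le C\omega q\,|\xi(k_0)|.$$

Expand the two squares in Eq. (10) about $\xi(k_0)$ and $k_0$. The bracket becomes a sum of ten products $m_1(k)m_2(k')$, each with

$$\max|m_1|\max|m_2|\le C(\omega q)^2a(k_0).$$

Each product contributes a multiple of $\langle\phi\,(m_1u_B)^*\cdot m_2u_{B'}\rangle$. This is bounded by

$$C(\omega q)^2\|A^{1/2}u_B\|\,\|A^{1/2}u_{B'}\|.$$

Summing over the pairs of blocks gives $\nu_r|I|\le C(\omega q)^2\Pi$, which proves Eq. (9). The bound on $\delta_N$ follows from $\varepsilon\ge0$ and Eq. (5). ∎

The new LES is therefore local at all lengths much larger than $\ln N/M$. No choice of cusp improves this length by more than a constant factor.

**Theorem 2.** *Let $1\le M\le N/4$. Let $f\ge1$ be any even shape such that $f\le f_0$ for $|k|_\infty\le N-M$. If $N$ is large enough, depending only on $f_0$ and $\alpha$, then*

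$$\delta_N(q)\ge c\qquad\text{for every integer } q\ge 9M/\ln N.\tag{11}$$

*The violation occurs for $\nu_0=0$, with bounded initial energy, within a time $C/N$.*

*Proof.* We show that a low cusp fails to stop the truncation error, and that a high, narrow cusp is itself nonlocal. Take $\nu_0=0$.

*Case 1: $\max f\le N^{1/2}$.* For bounded energy, Eq. (4) gives $\nu_r\max f\le CN^{-1/4}$. Write $y=(x_2,x_3)$ and $\|u\|_*=\sum_k|\hat u(k)|$. Define the planar solenoidal field

$$h(y)=Z^{-1}\sum_{1\le m_2,m_3\le N/4}(-m_3,m_2)\cos(m\cdot y),$$

with $Z$ chosen so that $\|h\|=1$. Then $Z$ is of order $N^2$ and $\|h\|_*\le CN$. For $|y|\le1/N$ all the cosines exceed $1/2$, so $|h|\ge cN$ there. Hence $\langle|h|^4\rangle\ge cN^2$.

Set $\Lambda=(|h|^2-1)/N$, which has zero mean, and solve $\Delta_y\chi=\Lambda$. We have

$$\|\Lambda\|\le C,\qquad\|\Lambda\|_*\le CN,\qquad\langle\Lambda|h|^2\rangle\ge cN.$$

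Start the LES from $u_0=v+w$, where

$$v=(\Lambda\cos x_1,\ \nabla_y\chi\,\sin x_1),\qquad w=(0,\ h\cos Nx_1).$$

Both fields are solenoidal and resolved. Also $1/4\le E(0)\le C$ and $\|u_0\|_*\le CN$.

For the window $\phi=(1-\sin x_1)/2$,

$$Q(\phi u_0)=-\tfrac14\sin((N+1)x_1)\,(0,h).$$

This field is solenoidal, so it is orthogonal to the pressure gradient. The only part of $u_0\cdot\nabla u_0$ with $|k_1|=N+1$ comes from $v\cdot\nabla w+w\cdot\nabla v$. Average over $x_1$ and use $\langle h\cdot(\nabla\chi\cdot\nabla)h\rangle=-\tfrac12\langle\Lambda|h|^2\rangle$. This gives

$$\langle\phi u_0\cdot QF(u_0)\rangle=\frac1{16}\Big[(N+\tfrac12)\langle\Lambda|h|^2\rangle-\langle h_ih_j\partial_i\partial_j\chi\rangle\Big]\ge cN^2,\tag{12}$$

because the last average is at most $\|\Lambda\|_*\le CN$ in modulus.

This production persists. Equation (3) implies $d\|u\|_*/dt\le CN\|u\|_*^2$, so $\|u\|_*\le CN$ for $t\le cN^{-2}$. During this time,

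$$\|F(u)\|+\|\partial_tu\|\le CN^2,\qquad\|F(u)-F(u_0)\|\le CN^2\|u-u_0\|.$$

The truncation term thus differs from its initial value by at most $CN^4t$. The viscous part of $\langle\phi s\rangle$ is at most $CN^2\nu_r\max f=o(N^2)$ in modulus.

It follows that $\langle\phi s\rangle\ge cN^2$ for $0\le t\le c'N^{-2}$, with $c'>0$ independent of $N$. Integration gives $\delta_N(1)\ge c$. Since $\delta_N(q)$ is nondecreasing in $q$, Eq. (11) follows.

*Case 2: $f(k^*)>N^{1/2}$ for some retained $k^*$.* It suffices to take $q=\lceil9M/\ln N\rceil$, which is at most $N/4$ for large $N$. Put $\sigma_i=\operatorname{sgn}k_i^*$ when $|k_i^*|>N-M$, and $\sigma_i=0$ otherwise. For large $N$ we have $N^{1/2}>f_0$, so $\sigma\ne0$.

Let $j=q\sigma$ and consider the points

$$k^*-nj,\qquad 0\le n\le n_*=\lceil M/q\rceil.$$

The coordinates that move keep their signs and remain at least $N/4$ in modulus. At the last point $f\le f_0$. Put $\rho=\exp(4)$. For large $N$,

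$$\rho^{n_*}f_0\le\rho f_0N^{4/9}<N^{1/2}.$$

Hence two consecutive points $k$ and $k'=k+j$ satisfy $f(k')\ge\rho f(k)$. Since $|k'|\ge|k|\ge|j|$,

$$a(k')\ge\rho\,a(k)\ge\rho|j|^2.\tag{13}$$

Choose a unit vector $\mathbf n$ perpendicular to $k$ and $k'$. The nonlinear term and the pressure vanish for

$$u=(X\cos k\cdot x-Y\cos k'\cdot x)\,\mathbf n.$$

This is an exact solution of Eq. (3) when

$$X=\exp[-a(k)\tau],\qquad Y=\tfrac12\exp[-a(k')\tau],\qquad\tau=\int_0^t\nu_r\,dt'.$$

Take $\phi=(1+\cos j\cdot x)/2$. Then $J\cdot\nabla\phi=0$, and Eq. (6) gives

$$8\int_0^T\langle\phi s\rangle\,dt=\big[X^2+Y^2-XY\big]_0^T-|j|^2\int_0^{\tau(T)}XY\,d\tau.\tag{14}$$

Stop at $\tau=3/a(k')$. Until then $\nu_r\ge c/N$ by Eq. (4), so $T\le C/N$. By Eq. (13), the final values satisfy $X^2\ge\exp(-6/\rho)>0.89$ and $XY<0.025$. The last term of Eq. (14) is at most $1/(2\rho)<0.01$ in modulus.

The initial value of the bracket is $0.75$, so the right side of Eq. (14) exceeds $0.1$. As $E(0)=5/16$, we obtain $\delta_N(q)>0.04$. ∎

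Together, the two theorems give a sharp criterion. *Shapes that are uniformly bounded outside a cusp of width $M\le N/4$ can achieve $\delta_N(q)\to0$ for every fixed $q$ if and only if $M/\ln N\to\infty$.* For example, $M=\lceil(\ln N)^2\rceil$ suffices.

Case 1 used Eq. (4) only to show that the eddy viscosity tends to zero uniformly in $k$ for bounded energy. It therefore also applies, on the cubic set of modes, to the following models:

- The EDQNM viscosity, proportional to $[E(k_C)/k_C]^{1/2}$, is $O(N^{-1/2})$.
- The flux-based viscosity of Ref. [4] is also $O(N^{-1/2})$, since the flux is at most $CN^{5/2}$ in modulus.
- Spectral viscosity [17] has amplitude $O(1/N)$.

Each of these models can create a fixed fraction of the total energy inside a fixed window.

We now turn to convergence. A *suitable weak solution* is a Leray–Hopf solution with $p\in L^{3/2}$ for which

$$\partial_te+\nabla\cdot J-\nu_0\Delta e+\nu_0|\nabla u|^2\le0$$

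holds in the sense of distributions.

**Theorem 3.** *Use the shape (8) with $M/\ln N\to\infty$. Fix $T>0$ and a solenoidal field $u^0\in L^2$, and start the LES from $Pu^0$.*

*(a) If $\nu_0>0$ is fixed, every sequence $N\to\infty$ has a subsequence that converges strongly in space-time $L^3$ to a suitable weak solution of the Navier–Stokes equation.*

*(b) If $\nu_0\to0$ at any rate, or $\nu_0=0$, every strong $L^3$ limit is a weak solution of the Euler equation with $\partial_te+\nabla\cdot J=-D$. The measure $D\ge0$ is the weak limit of $\varepsilon+\nu_0|\nabla u|^2$.*

*(c) Suppose the exact solution $V$ with viscosity $\nu_0\ge0$ and $V(0)=u^0$ satisfies $\|V\|_{H^3}\le R$ on $[0,T]$. Then $\|u-V\|\le C(R,T)N^{-2}$ on $[0,T]$, uniformly in $\nu_0$.*

*Proof.* Equations (1) and (5) give

$$\int_0^T\nu_r^3\,dt\le CN^{-4}E(0).\tag{15}$$

On any fixed trigonometric polynomial, $P=1$ and $A=-\Delta$ for large $N$. By Eq. (15), the subgrid term therefore disappears from the weak form of Eq. (3) in the limit.

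In case (a), each Fourier coefficient obeys $|\partial_t\hat u(k)|\le C_k(1+\nu_r)$, with $C_k$ independent of $N$. The coefficients are thus equicontinuous in time, and along a subsequence each converges uniformly. The bound on $\int\|\nabla u\|^2dt$ turns this into strong $L^2$ convergence. The energy bounds also control the space-time $L^{10/3}$ norm, so the convergence is strong in $L^3$. The global energy inequality follows by lower semicontinuity.

In both (a) and (b), strong $L^3$ convergence and the Calderón–Zygmund inequality give convergence of $p$ in $L^{3/2}$. Hence $J$ converges in $L^1$.

Test Eq. (6) with a smooth $\phi(x,t)$ that has fixed degree in $x$ and compact support in $0<t<T$. By Eqs. (5) and (9), replacing $s$ by $-\varepsilon$ makes an error that tends to zero. The term $\nu_r\Delta e$ disappears by Eq. (15).

For (a), take $\phi\ge0$, discard $\varepsilon$, and use lower semicontinuity of $\int\langle\phi|\nabla u|^2\rangle dt$. For (b), the term $\nu_0\Delta e$ also disappears. The remaining dissipation is nonnegative, and its total mass is bounded by Eq. (5). Fejér approximation, which preserves positivity, extends both conclusions to all smooth test functions.

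For (c), constants may depend on $R$. Let $V_N$ be the part of $V$ with $|k|_\infty\le N/2$. Then $AV_N=-\Delta V_N$. Since $\|V-V_N\|_{H^1}\le CN^{-2}$ and $F(V)$ is bounded in $H^2$,

$$\|\partial_tV_N+PF(V_N)-\nu_0\Delta V_N\|\le CN^{-2}.$$

Put $z=u-V_N$ and $\Gamma^2=\alpha\langle z\cdot Az\rangle$. Because $\max|\nabla V_N|+\|\Delta V_N\|\le C$, the energy estimate for $z$ reads

$$\frac12\frac d{dt}\|z\|^2\le C\|z\|^2+CN^{-2}\|z\|+N^{-2}G\,(C\|z\|-\Gamma^2).$$

If the last term is positive, then $\Gamma^2\le C\|z\|\le C$, and so $G\le\Gamma+C\le C$. That term is therefore always at most $CN^{-2}\|z\|$. Since $\|z(0)\|\le CN^{-3}$, Gronwall's inequality completes the proof. ∎

By Ref. [8], the singular set of a limit in (a) has zero one-dimensional parabolic Hausdorff measure. In (b), $D$ is the defect that Duchon and Robert [9] express through third-order velocity increments. The local dissipation of the model thus converges to the local inertial dissipation of the limiting flow.

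For MHD turbulence, Müller and Carati [21] developed dynamic gradient-diffusion models, and Baerenzung *et al.* [22] developed an EDQNM-based spectral model. These were assessed against DNS, as was the scheme of Ref. [3]. Suitable weak solutions of the MHD equations were studied by He and Xin [23].

We apply the same cusp to the velocity and to the magnetic field $b$:

$$\begin{aligned}
\partial_tu+PF^u&=\nu_0\Delta u-\nu_rAu,&F^u&=u\cdot\nabla u-b\cdot\nabla b+\nabla p,\\
\partial_tb+PF^b&=\eta_0\Delta b-\eta_rAb,&F^b&=u\cdot\nabla b-b\cdot\nabla u.
\end{aligned}\tag{16}$$

Both fields are solenoidal and $p$ is the total pressure. The renormalized parameters are $\nu_r=\alpha\Pi^{1/3}N^{-4/3}$ and $\eta_r=\beta\Pi^{1/3}N^{-4/3}$, where $\alpha=(K^u)^{1/2}\nu^*$ and $\beta=(K^u)^{1/2}\eta^*$.

The coefficients $\alpha$ and $\beta$ depend on the Alfvén ratio. We require only that they vary continuously between fixed positive bounds. Table I of Ref. [3] meets this requirement, with $0.53\le\alpha\le5.1$ and $0.14\le\beta\le0.93$, if it is interpolated and held constant outside its range.

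Taking $\Pi$ to be the total subgrid dissipation gives

$$G^2=\alpha\langle u\cdot Au\rangle+\beta\langle b\cdot Ab\rangle,\qquad\Pi=N^{-2}G^3,\qquad(\nu_r,\eta_r)=(\alpha,\beta)N^{-2}G.$$

Now put $e=(|u|^2+|b|^2)/2$ and $J=(e+p)u-(u\cdot b)b$. The local balance is

$$\partial_te+\nabla\cdot J-\tfrac12\Delta\big[(\nu_0+\nu_r)|u|^2+(\eta_0+\eta_r)|b|^2\big]+\nu_0|\nabla u|^2+\eta_0|\nabla b|^2=s,\tag{17}$$

where

$$s=u\cdot QF^u+b\cdot QF^b-\nu_r\big(u\cdot Au+\tfrac12\Delta|u|^2\big)-\eta_r\big(b\cdot Ab+\tfrac12\Delta|b|^2\big).$$

The local subgrid dissipation is $\varepsilon=\nu_r|\nabla f^{1/2}u|^2+\eta_r|\nabla f^{1/2}b|^2$.

**Theorem 4.** *With these definitions, Theorems 1–3 hold for Eq. (16), with constants depending on the bounds for $\alpha$ and $\beta$. In Theorem 3(a), both $\nu_0$ and $\eta_0$ are fixed and positive. In (b), both tend to zero, and $D$ also includes the limit of $\eta_0|\nabla b|^2$. The bound (9) is uniform in $\nu_0$, $\eta_0$, the cross helicity and the mean magnetic field.*

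*Proof.* Uniform fields contribute only terms of the form $\langle b\rangle\cdot\nabla$ or $\langle u\rangle\cdot\nabla$ acting on resolved fields, and $Q$ annihilates these. The estimates in Theorem 1 therefore give

$$\|QF^u\|+\|QF^b\|\le CN^{1/2}G^2.$$

The parts of $u$ and $b$ with $|k|_\infty>N-q$ again have norm at most $CN^{-3}G$. Equation (10) and the block estimate apply to each field separately. Adding the results proves Eq. (9).

Theorem 2 follows by setting $b=0$, which Eq. (16) preserves.

For Theorem 3, Eq. (5) holds for the total energy with the Ohmic dissipation included, and Eq. (15) holds for $\eta_r$ as well. The flux $J$ is still cubic and the pressure quadratic, so the passage to the limit is unchanged, with Eq. (17) in place of Eq. (6).

In (c), let $z=(z^u,z^b)$ be the error and put $\Gamma^2=\alpha\langle z^u\cdot Az^u\rangle+\beta\langle z^b\cdot Az^b\rangle$. The terms containing derivatives of the error cancel, since

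$$\langle z^u\cdot(b\cdot\nabla)z^b\rangle+\langle z^b\cdot(b\cdot\nabla)z^u\rangle=0$$

and advection by $u$ is skew-symmetric. The same differential inequality results. ∎

To conclude, an exponential cusp turns the renormalized-parameter LES into a scheme that dissipates energy locally at every Reynolds number, for fluids and for MHD. It leaves the RG parameters unchanged on almost all modes. Its logarithmic threshold in width cannot be lowered. Table I collects the bounds.

The results have the following limits. We have run no simulations, and we treat time as continuous. The cusp is stiff and calls for implicit or exponential time stepping. The estimates are asymptotic, and Theorem 1 has no content on a $64^3$ grid. Theorem 2 is a worst-case statement, with initial energy placed near the cutoff. Theorem 3(b) assumes strong convergence, as the corresponding statement for the Navier–Stokes equation does [9]. Finally, the theorems hold for any positive $\nu^*$ and $\eta^*$, so the choice of these numbers still rests on the RG calculation.

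**Table I.** Largest fraction $\delta_N(q)$ of the initial energy that can be created in a window of degree $q$, for large $N$.

| Shape of eddy viscosity | Range of $q$ | $\delta_N(q)$ |
|---|---|---|
| $f=1$, or any bounded shape | $q\ge1$ | $\ge c$ |
| Any cusp of width $M$ | $q\ge9M/\ln N$ | $\ge c$ |
| Exponential cusp, Eq. (8) | $q\le M/(4\ln N)$ | $\le C[(q\ln N/M)^2+N^{-1/2}]$ |

---

[1] W. D. McComb and A. G. Watt, Phys. Rev. A **46**, 4797 (1992).

[2] M. K. Verma, Phys. Rev. E **64**, 026305 (2001); Phys. Plasmas **8**, 3945 (2001).

[3] M. K. Verma and S. Kumar, Pramana **63**, 553 (2004); arXiv:nlin/0303029.

[4] S. Vashishtha, A. G. Chatterjee, A. Kumar, and M. K. Verma, arXiv:1712.03170.

[5] R. H. Kraichnan, J. Atmos. Sci. **33**, 1521 (1976).

[6] J.-P. Chollet and M. Lesieur, J. Atmos. Sci. **38**, 2747 (1981).

[7] Y. Zhou, G. Vahala, and M. Hossain, Phys. Rev. A **37**, 2590 (1988); Y. Zhou and G. Vahala, Phys. Rev. E **47**, 2503 (1993).

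[8] L. Caffarelli, R. Kohn, and L. Nirenberg, Commun. Pure Appl. Math. **35**, 771 (1982).

[9] J. Duchon and R. Robert, Nonlinearity **13**, 249 (2000).

[10] J.-L. Guermond and S. Prudhomme, Physica D **207**, 64 (2005).

[11] J.-L. Guermond, J. Math. Pures Appl. **85**, 451 (2006).

[12] J. Hoffman and C. Johnson, *Computational Turbulent Incompressible Flow* (Springer, 2007).

[13] J.-L. Guermond and S. Prudhomme, ESAIM: M2AN **37**, 893 (2003).

[14] L. C. Berselli and S. Spirito, arXiv:1605.04688; arXiv:1708.04040.

[15] A. Biryuk, W. Craig, and S. Ibrahim, Contemp. Math. **429**, 1 (2007).

[16] S. S. Ray, U. Frisch, S. Nazarenko, and T. Matsumoto, Phys. Rev. E **84**, 016301 (2011); S. D. Murugan and S. S. Ray, arXiv:2209.05046.

[17] E. Tadmor, SIAM J. Numer. Anal. **26**, 30 (1989).

[18] T. Y. Hou and R. Li, J. Comput. Phys. **226**, 379 (2007).

[19] S. D. Murugan *et al.*, arXiv:2001.04819; S. S. V. Kolluru, N. Besse, and R. Pandit, arXiv:2402.17688.

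[20] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[21] W.-C. Müller and D. Carati, Phys. Plasmas **9**, 824 (2002).

[22] J. Baerenzung, H. Politano, Y. Ponty, and A. Pouquet, arXiv:0803.4499.

[23] C. He and Z. Xin, J. Funct. Anal. **227**, 113 (2005).
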